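\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\bf Proof\ }}
\newcommand{\eproof}{$\blacksquare$\bigskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tens}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\CT}{\mathcal T}
\newcommand{\HT}{\widehat{\mathrm H}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\id}{\mathrm{id}}

\title{Periodic Cyclic Cohomology under Drinfeld Cotwists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

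\begin{abstract}
Akrami and Majid showed that braided cyclic cohomology, which is built from invariant cochains, is unchanged by a cochain twist. We remove the restriction to invariant cochains in the periodic theory. Let $H$ be the coordinate ring of a connected complex affine algebraic group with torsion-free fundamental group, or a simply connected quantum group $\C_q[G]$ with $0<q<1$. We prove that the ordinary periodic cyclic homology and cohomology of an arbitrary $H$-comodule algebra are unchanged by every cocycle twist. For connected groups the condition on the fundamental group is necessary as well as sufficient, and for an individual cocycle the only obstructions come from finitely many matrix algebras. These results follow from a theorem on quasialgebras: the periodic theory defined by a finite trace on the comodule category depends only on the value of the trace at the unit object. The same theorem identifies braided with twisted periodic cyclic cohomology over $\C_q[G]$.
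\end{abstract}

\section{Introduction}

A normalised invertible 2-cochain $F$ on a Hopf algebra $H$ deforms each $H$-comodule algebra $A$ to an algebra $A_F$ with product
\[ a\cdot_F b=F(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}. \]
This is the comodule form of Drinfeld's twisting \cite{Dri}. The result is associative if $F$ is a cocycle, and is a quasialgebra in general. Akrami and Majid \cite{AM} defined a braided cyclic cohomology for such algebras and proved that it is the same for $A$ and $A_F$. Their cochains are the \emph{invariant} functionals on $A^{\tens(n+1)}$. Later work dispensed with the braiding and allowed general coefficients and Morita equivalences \cite{HKS,Sh1,KS}. In these invariance theorems the coefficients are carried along by an equivalence of categories. They therefore do not compare the ordinary cyclic cohomologies of $A$ and $A_F$, which correspond to different coefficients.

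The noncommutative torus shows that such a comparison can hold only in the periodic theory. It is known there for formal deformations \cite{Get}, for torus actions \cite{Yam} and for smooth actions of $\mathbb R^n$ \cite{CTY}. Twists of group-graded algebras are studied in \cite{CY}, and there are parallel results in operator $K$-theory \cite{BNS}. These results deform the cocycle continuously or use the structure of an abelian or solvable group. A cocycle on $\C[G]$ may be of Moyal, Jordanian or toral type, may come from a finite subgroup, or may mix these, and their classification is still being worked out \cite{Gel}.

We settle the question for all connected groups, without using any classification of cocycles. Theorem~\ref{twist} gives natural isomorphisms
\begin{equation}\label{main}
HP_*(A_F)\cong HP_*(A),\qquad HP^*(A_F)\cong HP^*(A)
\end{equation}
for every comodule algebra $A$ and every cocycle $F$, provided that $H=\C[G]$ with $\pi_1(G)$ torsion-free, or $H=\C_q[G]$ with $G$ simply connected and $0<q<1$. The group in the first case need not be reductive, and there is no finiteness, smoothness or commutativity assumption on $A$. Theorem~\ref{torsion} treats an arbitrary connected $G$. Then $HP(A)$ is always a direct summand of $HP(A_F)$. Equality holds for all $A$ exactly when finitely many matrix algebras remain simple after twisting, and this happens for all $F$ exactly when $\pi_1(G)$ is torsion-free.

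Both theorems come from Theorem~\ref{compare}, which applies to quasialgebras. It strengthens the periodic form of the gauge invariance in \cite{AM}: the coefficients may be changed at will, as long as their value at the unit object stays the same module over the representation ring. Theorem~\ref{braided} deduces that over $\C_q[G]$ the invariant cochains of \cite{AM} compute all of the twisted periodic cyclic cohomology of \cite{KMT}.

Section~2 sets up the coefficients, Section~3 proves a vanishing theorem for them, and Section~4 derives the results above. Section~5 gives examples, including ones which show that (\ref{main}) fails for disconnected groups, and for cochains $F$ that merely leave $A_F$ associative. We do not treat nonreal $q$.

Several ideas are borrowed. Traces as coefficients are from \cite{HKS}, and mixed complexes of coefficients appear in \cite{Sh2}. Localisation of equivariant cyclic homology at semisimple elements is developed in \cite{BG,Chen}, and Lemma~\ref{szero} is a form of Goodwillie's homotopy argument \cite{Goo}. Theorem~\ref{vanish} is a cyclic analogue of the theorem of Meyer and Nest for duals of compact groups \cite{MN}, in which Hodgkin's condition on $\pi_1$ plays the same role.

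\section{Preliminaries: traces, coefficient modules and mixed complexes}

We work over $\C$ with unital algebras. Throughout, $H$ is one of the following.
\begin{itemize}
\item[(I)] $H=\C[G]$, where $G$ is a connected affine algebraic group with Levi subgroup $L$. Comodules are rational $G$-modules, and have injective dimension at most $\dim G$.
\item[(II)] $H=\C_q[G]$, where $G=L$ is simply connected and semisimple, and $0<q<1$.
\end{itemize}
Let $T$ be a maximal torus of $L$, and let $R$ be the complexified representation ring of $L$, that is, the ring of Weyl-invariant functions on $T$. We say that $H$ is of \emph{Hodgkin type} in case (II), and in case (I) when $\pi_1(G)$ is torsion-free. The derived group of $L$ is then simply connected. Hence $R$ is a regular ring and centralisers of semisimple elements in $L$ are connected \cite{St1,St2}.

\begin{defi}
A \emph{trace} is a left exact linear functor $\Theta$ from finite-dimensional comodules to vector spaces, extended to all comodules by direct limits, with natural isomorphisms $\rho_{V,W}:\Theta(V\tens W)\to\Theta(W\tens V)$, called rotations, such that
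\[ \rho_{U,V\tens W}=\rho_{W\tens U,V}\,\rho_{U\tens V,W}. \]
Put $\tau=\rho_{\one,V}$. The trace is \emph{stable} if $\tau=\id$. It is \emph{finite} if it is exact and takes finite-dimensional values on finite-dimensional comodules.
\end{defi}

For a comodule algebra $A$, the spaces $\Theta(A^{\tens(n+1)})$ form a paracyclic module. The $(n+1)$st power of its cyclic operator $\rho_{A^{\tens n},A}$ is $\tau$. For stable $\Theta$ we write $HP_*(A;\Theta)$ for its periodic cyclic homology and $HP^*(A;\Theta)$ for the periodic cyclic cohomology of its dual. The symbol $HP$ stands for either. The class $[V]\in R$ acts on $\Theta(\one)$ by
\begin{equation}\label{loop}
\Theta(\one)\to\Theta(V\tens V^*)\xrightarrow{\ \rho\ }\Theta(V^*\tens V)\to\Theta(\one).
\end{equation}
These definitions use only the monoidal category. They thus apply equally to quasialgebras over any cochain twist $H^F$.

We need three examples. First, a cocycle $F$ makes the forgetful functor into a monoidal functor $\omega_F$ with $\omega_F(A)=A_F$. With the flip of $\omega_F(V)\tens\omega_F(W)$ as rotation it is a finite stable trace, and $HP(A;\omega_F)=HP(A_F)$. By (\ref{loop}), $[V]$ acts on $\omega_F(\one)=\C$ as $\dim V$.

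For the other two let $H$ be cosemisimple, with braiding $\Psi$ and ribbon twist $\theta$. The functor $\Theta^{br}(V)=\Hom(V,\one)^*$, with rotation $(\theta_W\tens\id)\Psi_{V,W}$, is a finite stable trace. It gives the braided theory of \cite{AM} for the ribbon automorphism $\theta_A$. Finally, a weight $\mu$ and an element $t\in T$ define the \emph{principal series} trace
\[ I(\mu,t)(V)=V_\mu,\qquad \rho(v\tens w)=tw\tens v,\qquad \tau=\mu(t). \]

We regard traces as objects of an abelian category, and call them \emph{modules} when we do so. There is a symmetric pairing $\pr XN$ of modules, with $\pr\tau1=\pr1\tau$. There are also \emph{free} modules $P(V)$, depending exactly on the comodule $V$ and equipped with rotations, such that $N(V)=\pr{P(V)}N$. We put $P=P(\one)$. It is stable, $\Hom(P,N)=N(\one)$, and (\ref{loop}) comes from an action of $R$ on $P$. These structures are as follows.

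In case (I), a module is a $\C[G]$-module that is equivariant for conjugation, and $\tau$ lets $g$ act on the fibre at $g$. We take $P(V)=V\tens\C[G]$, with rotation $v\tens w\mapsto gw\tens v$ at $g$, and
\[ \pr XN=(X\tens_{\C[G]}\iota^*N)^G,\qquad \iota(g)=g^{-1}. \]
Thus $N(V)=(V\tens N)^G$, and $R$ acts by characters of $L$ pulled back to $G$. To see that every trace arises in this way, write it as $(V\tens N)^G$ for a unique $G$-module $N$. By Yoneda's lemma, the rotation followed by the flip is a $G$-automorphism of $W\tens N$, natural in $W$. Such a family amounts to an equivariant map $\C[G]\tens N\to N$, and the axiom for $\rho$ says that this is an action. The trace is exact if and only if $N$ is an injective $G$-module.

In case (II), let $V_\lambda$ denote the simple comodules. Traces are the modules over the tube category $\CT$, where
\[ \CT(V,W)=\bigoplus_\lambda\Hom(V\tens V_\lambda,V_\lambda\tens W),\qquad \CT(\one,\one)=R. \]
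Duality identifies $\CT$ with its opposite. The pairing is the tensor product over $\CT$, and the $P(V)$ are the representable modules and their direct sums. Modules are equivalent to Yetter--Drinfeld modules over $H$ \cite{NY}. Under this equivalence the $P(V)$ are the free ones and the $I(\mu,t)$ are the usual principal series, induced from characters of the torus.

Still in case (II), inserting a braiding or an inverse braiding into (\ref{loop}) gives two commuting natural actions of $R$ on every module, which agree on $N(\one)$. We say that $N$ has a \emph{central character} if both are scalar. On $I(\mu,t)$ they are evaluation at $t^{-1}q^{\pm\mu}$, where $q^\mu\in T$ takes the value $q^{(\mu,\nu)}$ on the weight $\nu$; only the diagonal part of the $R$-matrix contributes to the loop. A module is \emph{admissible} if every $N(V_\lambda)$ is finite-dimensional. Write $\mu^+$ for the dominant conjugate of $\mu$. We use three published results.
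\begin{itemize}
\item[(Q1)] For finite-dimensional $V,W$, the $R$-module $\CT(V,W)$ is finitely generated. This is the separation of variables of Joseph and Letzter \cite{Jos,VY}.
\item[(Q2)] Every simple admissible module is isomorphic to some $\bar I(\mu,t)$, the unique simple subquotient of $I(\mu,t)$ that is nonzero on $V_{\mu^+}$ \cite[Chapter 6]{VY}.
\item[(Q3)] The algebra $\C_q[G]$ has finite global dimension \cite[Theorem 1.9]{GZ}.
\end{itemize}
In either case we call $N$ \emph{flat} if $\pr-N$ is exact, and \emph{countable} if it is countably generated.

\begin{lm}\label{qfacts}
In case (II) the following hold.

(a) Only finitely many $I(\mu,t)$ have a given central character. Each has finite length, and its composition factors other than $\bar I(\mu,t)$ are of the form $\bar I(\mu',t')$ with $\mu'^+>\mu^+$.

(b) A module with a central character is a union of admissible submodules of finite length.

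(c) The flat dimensions of all modules are bounded.
\end{lm}
\proof A central character determines $t^{-1}q^{\mu}$ and $t^{-1}q^{-\mu}$ up to the Weyl group, and these two points determine $\mu$ and $t$. By (Q2) there are therefore finitely many simple admissible modules with that character. Choose a finite-dimensional $V$ on which none of them vanishes. An admissible module $N$ with that character has length at most $\dim N(V)$. This gives (b), by (Q1). It also gives (a), because $I(\mu,t)(V_\lambda)$ vanishes unless $\lambda\ge\mu^+$ and is one-dimensional for $\lambda=\mu^+$.

If $Y$ is the Yetter--Drinfeld module corresponding to $X$, then $\pr X{\bigoplus_\mu I(\mu,t)}$ is $Y\tens_H\C_\chi$ for a character $\chi$ of $H$ determined by $t$. Free Yetter--Drinfeld modules are free over $H$. So (Q3) shows that each $I(\mu,t)$ has finite flat dimension. By (a) and descending induction on $\mu^+$, so does each $\bar I(\mu,t)$, and in particular the trivial Yetter--Drinfeld module. Tensor a finite flat resolution of it with any $Y$. The tensor product of a free module with $Y$ is free, and flat modules are direct limits of free ones. We obtain a flat resolution of $Y$ of the same length.
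\eproof

A \emph{mixed complex of modules} is a chain complex $(X,d)$, bounded below, with a map $\eps$ of degree one such that
\[ \eps^2=0,\qquad d\eps+\eps d=1-\tau. \]
Its homology modules are stable. Any complex of stable modules is mixed with $\eps=0$. Any complex $Y$ generates a mixed complex $Y[\eps]=Y\oplus\eps Y$, with $d(\eps y)=(1-\tau)y-\eps\,dy$. For mixed $X$ and $N$, the complex $\pr XN$ with $b=d_X+d_N$ and $B=\eps_X-\eps_N$, using Koszul signs, is a mixed complex of vector spaces in the usual sense. It thus has cyclic homology $HC_n$, a periodicity operator $S$ and periodic groups $HP$.

The normalised chains of the paracyclic module $P(A^{\tens(n+1)})$ form a mixed complex $C(A)$ with free terms, where $\eps$ is Connes' operator \cite{GJ}. For an exact stable trace $\Theta$ we have $HP(A;\Theta)=HP\pr{C(A)}\Theta$.

\begin{lm}\label{szero}
Let $(Y,b)$ be a complex of vector spaces, bounded below, with an operator $B$ of degree one and an automorphism $\tau$ such that $B^2=0$ and $bB+Bb=1-\tau$. Then $Y[\eps]$ with the operator $B-\eps$ is an ordinary mixed complex on whose cyclic homology $S=0$. If $1-\tau$ is injective, then $S=0$ on the cyclic homology of $Y/(1-\tau)Y$ as well.
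\end{lm}
\proof Both $B$ and $\eps$ are homotopies for $1-\tau$ and they anticommute, so $Y[\eps]$ is mixed. Since $Y[\eps]=Y\oplus(B-\eps)Y$, it is the free mixed complex on the subcomplex $Y$. Hence $S=0$. If $1-\tau$ is injective, the projection onto $Y/(1-\tau)Y$ is a quasi-isomorphism of mixed complexes.
\eproof

\begin{lm}\label{resolve}
There is an exact functor $N\mapsto\hat N$ on bounded mixed complexes, with natural quasi-isomorphisms $N\to N'\leftarrow\hat N$, such that $\hat N$ has flat terms and is countable if $N$ is. In case (I) its terms are also flat over $\C[G]$. If $X$ has free terms and the terms of $N$ are exact traces, these maps induce quasi-isomorphisms between $\pr XN$ and $\pr X{\hat N}$.
\end{lm}
\proof In case (II) put $N'=N$. In case (I) embed $N$ in the complex $Y=N\tens\C[G]$, where the second factor is the regular representation and functions act on the first factor. This induces an embedding of mixed complexes $N\to Y[\eps][-1]$, whose target has $G$-injective terms. Repeat with the cokernel. After $\dim G$ steps the cokernel has $G$-injective terms, and we let $N'$ be the total complex of this finite resolution.

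Next cover $N'$ termwise by its canonical complex $Y$ of free modules. This gives a surjection $Y[\eps]\to N'$ of mixed complexes. Repeat with the kernel. In case (II) the kernels have flat terms after a fixed number of steps, by Lemma~\ref{qfacts}(c). In case (I) the surjections split as maps of $G$-modules, so all terms stay $G$-injective, and after $\dim G$ steps they are flat over $\C[G]$. Let $\hat N$ be the total complex.

It remains to check in case (I) that a $G$-injective, $\C[G]$-flat module $M$ is flat. A free resolution of $X$ gives a left resolution of $X\tens_{\C[G]}\iota^*M$ by injective $G$-modules. Since $G$ has finite cohomological dimension, dimension shifting shows that this module is $G$-acyclic. Thus $\pr-M$ is exact. The last assertion holds because $N\mapsto N(V)$ preserves quasi-isomorphisms between bounded complexes of exact traces.
\eproof

\begin{defi}
For bounded mixed complexes put $\HT(X,N)=HP_*\pr X{\hat N}$. We call $N$ \emph{negligible} if $\HT(X,N)=0$ for every stable module $X$.
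\end{defi}

Since $\pr X{\hat N}$ is bounded, $\HT(X,N)$ is the $\Z/2$-graded homology of $b+B$, and agrees with $HC_n$ for large $n$. Comparison with $\pr{\hat X}{\hat N}$ shows that it is symmetric and may be computed from any bounded flat replacement of either variable. It is invariant under quasi-isomorphisms, takes short exact sequences to six-term exact sequences, and commutes with direct limits of modules. By Lemma~\ref{szero},
\begin{equation}\label{free}
\HT(Y[\eps],N)=0\qquad\mbox{for every module }Y.
\end{equation}
Let $X_{>n}\subset X$ be the mixed subcomplex consisting of the cycles of degree $n+1$ and everything of higher degree. Then $X_{>n-1}/X_{>n}$ maps quasi-isomorphically onto $H_n(X)$. Hence $\HT(X,N)=0$ whenever $\HT(H_n(X),N)=0$ for all $n$.

\begin{lm}\label{prozero}
If $N$ is negligible, then $HP\pr X{\hat N}=0$ for every mixed complex $X$, bounded above or not.
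\end{lm}
\proof Fix $m$. For large $n$ the complex $\pr{X_{>n}}{\hat N}$ lives in degrees above $m$, so $HC_m\pr X{\hat N}$ injects into $HC_m\pr{X/X_{>n}}{\hat N}$. Now $X/X_{>n}$ is bounded and $\HT(X/X_{>n},N)=0$. So $HC_{m+2k}\pr{X/X_{>n}}{\hat N}=0$ for large $k$, and therefore $S^k:HC_{m+2k}\pr X{\hat N}\to HC_m\pr X{\hat N}$ is zero. The limit and $\lim^1$ of this tower vanish, as does the colimit of its dual.
\eproof

\begin{lm}\label{principal}
Let $H$ be cosemisimple. If $\mu\ne0$ and $\mu(t)=1$, then $I(\mu,t)$ is negligible.
\end{lm}
\proof Choose $\xi$ in the Lie algebra of $T$ with $\mu(\xi)=1$. Let $Y$ be the trace $V\mapsto V_\mu\tens\C[[z]]$, with rotation twisted by $t\exp(z\xi)$. On $Y$ we have $1-\tau=1-e^z$, which is injective with cokernel $I(\mu,t)$. So $I(\mu,t)$ is quasi-isomorphic to $Y[\eps]$, and (\ref{free}) applies.
\eproof

\section{A vanishing theorem}

\begin{thm}\label{vanish}
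Let $H$ be of Hodgkin type.

(a) A countable bounded mixed complex $N$ with $\HT(P,N)=0$ is negligible.

(b) The natural map $R\to\HT(P,P)$ is bijective.
\end{thm}

If $H$ is cosemisimple, then $P$ is projective with endomorphism ring $R$, and (b) is clear. The rest of the proof occupies this section.

Fix a countable bounded mixed complex $N$, and call a stable module $X$ \emph{null} if $\HT(X,N)=0$. Null modules are closed under summands and direct limits. If two terms of a short exact sequence of stable modules are null, so is the third. Negligible modules are null, by symmetry. The next lemma is Dixmier's countability argument.

\begin{lm}\label{dixmier}
Let $f$ be an endomorphism of a countable stable module $X$. If the kernel and cokernel of $f-c$ are null for every $c\in\C$, then $X$ is null.
\end{lm}
\proof Each $f-c$ is invertible on $\HT(X,N)$, which is thus a vector space over a field of rational functions in one variable. It has countable dimension over $\C$, so it is zero.
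\eproof

For $H$ of Hodgkin type and a finitely generated $R$-module $E$, choose a finite resolution $E_\bullet$ by finitely generated projectives, and put
\[ K(E)=P\tens_RE_\bullet. \]
This is a bounded complex of stable modules. For any module $X$, an $R$-linear map $E\to X(\one)$ induces a map $K(E)\to X$.

\begin{lm}\label{spherical}
Let $H$ be cosemisimple of Hodgkin type, and suppose $\HT(P,N)=0$. Suppose also that a subquotient $J$ of $P^{\oplus n}$ is null whenever $J(\one)=0$ and $J$ is killed by a maximal ideal of $R$. Then every simple stable module $X$ with $X(\one)\ne0$ is null.
\end{lm}
\proof Since $P$ is projective, $X(\one)=\Hom(P,X)$ is a simple $R$-module $R/\mathfrak m$. We have $\HT(K(R/\mathfrak m),N)=0$. The map $K(R/\mathfrak m)\to X$ is onto in degree zero and is a quasi-isomorphism when evaluated at $\one$. So the homology modules of its cone are modules $J$ as in the statement, and $X$ is null.
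\eproof

\subsection{Quantum groups}

We prove Theorem~\ref{vanish}(a) in case (II). Every stable $\bar I(\mu,t)$ with $\mu\ne0$ is null, by Lemmas~\ref{principal} and \ref{qfacts}(a) and descending induction on $\mu^+$. By (Q2) these include all simple admissible stable modules that vanish at $\one$. So by Lemma~\ref{qfacts}(b), a stable module with a central character that vanishes at $\one$ is null. Both actions of $R$ on $P$ are its action by endomorphisms, so Lemma~\ref{spherical} applies. Thus all simple admissible stable modules are null, and hence so are all stable modules with a central character.

Let $z_1,\dots,z_m$ generate $R\tens R$. By Lemma~\ref{dixmier} and descending induction on $j$, every countable stable module on which $z_1,\dots,z_j$ act by scalars is null. Taking $j=0$ and passing to direct limits shows that $N$ is negligible. \eproof

\subsection{Localisation at semisimple elements}

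We turn to case (I). For $g\in G$, let $G_g$ be the centraliser and $D_g$ the closure of the subgroup generated by $g$. A $G_g$-module $W$ gives an equivariant sheaf on the conjugacy class of $g$, whose sections form a module $\Ind\,W$. It is stable when $D_g$ acts trivially on $W$. Put
\[ X_g=\Ind\,\C[G_g/D_g]=\C[G/D_g]. \]
Its trace is $V\mapsto V^g$, with rotation twisted by $g^{-1}$. The next result holds for every connected $G$.

\begin{prop}\label{local}
If $X_s$ is null for every semisimple $s\in G$, then $N$ is negligible.
\end{prop}
\proof We show by noetherian induction on closed invariant subsets $Y\subset G$ that all stable modules $X$ supported on $Y$ are null. Using direct limits and finite filtrations, we may assume that $Y$ is irreducible and that $X$ is a finitely generated $\C[Y]$-module. By induction, if a map of stable modules on $Y$ is an isomorphism over a dense invariant open set, then its source is null if and only if its target is.

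Suppose that $Y$ has no dense orbit. By Rosenlicht's theorem there is a nonconstant invariant rational function $f$ on $Y$. Let $Y^\circ$ be its domain. We may replace $X$ by the countable stable module $\Gamma(Y^\circ,X)$, on which $f$ acts. The kernel and cokernel of $f-c$ vanish on the dense open set where $f$ is defined and differs from $c$. They are therefore null, and Lemma~\ref{dixmier} applies.

Suppose instead that the orbit $O$ of $g$ is dense in $Y$. We may replace $X$ by $\Ind\,W$, where $W$ is its fibre at $g$. The functor $\Ind$ is exact up to modules supported on $Y\setminus O$. The $G_g/D_g$-module $W$ has a finite resolution by summands of direct sums of $\C[G_g/D_g]$. It is thus enough to show that $X_g$ is null.

For semisimple $g$ this is the hypothesis. Otherwise let $g=su$ be the Jordan decomposition, so that $D_g=D_s\times D_u$ with $D_u\cong\mathbb G_a$. The module $\C[G_g/D_s]$ is injective over the central subgroup $D_u$. Hence $1-u$ is surjective on it, with kernel $\C[G_g/D_g]$. So on $M=\Ind\,\C[G_g/D_s]$ the map $1-\tau$ has kernel $X_g$, and its cokernel is stable and supported on $Y\setminus O$. These are the two homology modules of $M[\eps]$. The cokernel is null by induction, so $X_g$ is null by (\ref{free}).
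\eproof

\subsection{Reductive groups}

Let $G$ be reductive with $\pi_1(G)$ torsion-free, and let $s\in T$. The class of $s$ is closed, and $G_s$ is connected reductive with maximal torus $T$. A stable module on this class is a direct sum of simple modules $\Ind\,W$, with $W$ an irreducible representation of $G_s/D_s$. The trace of $\Ind\,W$ is $V\mapsto\Hom_{G_s}(W^*,V)$. If $W$ is nontrivial, then the highest weight $\mu$ of $W^*$ is nonzero, \emph{because $G_s$ is connected}. Moreover $\Ind\,W$ is a summand of $I(\mu,s^{-1})$. By Lemma~\ref{principal},
\begin{equation}\label{nontriv}
\Ind\,W\mbox{ is negligible for every nontrivial irreducible }W.
\end{equation}

\begin{lm}\label{rees}
Every finitely generated stable module $J$ with $J^G=0$ is negligible.
\end{lm}
\proof By Proposition~\ref{local} and symmetry, it suffices to prove $\HT(J,X_s)=0$ for semisimple $s$. Let $\mathfrak a$ be the ideal of the class of $s^{-1}$. The module $J/\mathfrak a^kJ$ has a finite filtration whose layers lie on this class and have no invariants. It is negligible by (\ref{nontriv}). Hence the inclusions $\mathfrak a^kJ\subset J$ induce isomorphisms on $\HT(-,X_s)$.

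The homology of $\pr{\mathfrak a^kJ}{\hat X_s}$ is $\Tor^{\C[G]}_i(\mathfrak a^kJ,\iota^*X_s)^G$, for $0\le i\le\dim G$. Here $\iota^*X_s$ is flat over $\C[G]/\mathfrak a$. By the Artin--Rees lemma, for each $k$ there is $k'>k$ such that $\mathfrak a^{k'}J\subset\mathfrak a^kJ$ induces zero on these groups. They form the first page of a natural spectral sequence converging to $\HT$, whose filtration has at most $\dim G+1$ steps. So a composite of $\dim G+1$ such inclusions induces zero on $\HT(-,X_s)$. As it also induces an isomorphism, $\HT(J,X_s)=0$.
\eproof

Now suppose $\HT(P,N)=0$. By Lemmas~\ref{rees} and \ref{spherical}, $\Ind\,W$ is null for trivial $W$ too. Thus every $X_s$ is null, and Proposition~\ref{local} proves Theorem~\ref{vanish}(a) for reductive $G$. \eproof

\subsection{The unipotent radical}

For any connected $G$, let $Q=\Ind_L^G\C[L]$ be the ring of functions on
\[ \{(g,x)\in G\times G/L:\ gx=x\}. \]
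It is a stable module, it is injective as a $G$-module, and $Q^G=R$.

\begin{lm}\label{radical}
The cone of the natural map $P\to Q$ is negligible.
\end{lm}
\proof Let $A=\C[G/L]$. The complex $C(A)$ is the Hochschild complex of $A$ with coefficients in $\C[G\times G/L]$. This bimodule is flat over $A\tens A$, because the action map $G\times G/L\to G/L\times G/L$ is flat. So $C(A)\to H_0=Q$ is a quasi-isomorphism of mixed complexes.

Every semisimple element is conjugate to some $s\in L$. The trace $X_s$ is exact, so $\HT(Q,X_s)=HP_*\pr{C(A)}{X_s}$ by Lemma~\ref{resolve}. This is the periodic homology of the $s$-fixed chains of $A$, with cyclic operator twisted by $s^{-1}$. In exponential coordinates on the unipotent radical, $A$ is a polynomial ring on which $s$ acts linearly. Extend scalars to $\C[[z]]$ and twist further by the automorphism $e^{z\deg}$. On chains of polynomial degree $n$ we then have $\tau=e^{nz}$. Lemma~\ref{szero} shows that $S=0$ on the part of positive degree in the original complex. The part of degree zero is $\pr P{X_s}=\C$. So $\HT(P,X_s)\to\HT(Q,X_s)$ is bijective, and Proposition~\ref{local} applies to the cone.
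\eproof

We can now finish the proof of Theorem~\ref{vanish}. Part (b) follows from $\HT(P,P)\cong\HT(P,Q)=R$. For (a), let $N_L=\hat N\tens_{\C[G]}\C[L]$, a complex of flat modules for $L$. For any module $X$ for $L$, the projection formula gives $\pr{\Ind_L^GX}{\hat N}=\pr X{N_L}$. Thus by Lemma~\ref{radical},
\[ \HT(\C[L],N_L)=\HT(Q,N)\cong\HT(P,N)=0. \]
By the reductive case, $N_L$ is negligible. For semisimple $s\in L$, the module $X_s$ is induced from the corresponding module for $L$, so it is null. Proposition~\ref{local} completes the proof. \eproof

\section{Periodic cyclic cohomology of cotwisted algebras}

\subsection{Change of trace}

\begin{thm}\label{compare}
Let $H$ be of Hodgkin type. Let $\Theta,\Theta'$ be finite stable traces on its comodule category, and let $A$ be an algebra in this category. Equivalently, $A$ is a quasialgebra over any cochain twist of $H$.

(a) An isomorphism of $R$-modules $\Theta(\one)\cong\Theta'(\one)$ induces isomorphisms $HP(A;\Theta)\cong HP(A;\Theta')$, natural in $A$.

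(b) A morphism of traces $\Theta\to\Theta'$ that is bijective at $\one$ induces isomorphisms on $HP$.

Both statements remain true if $C(A)$ is replaced by any mixed complex with free terms.
\end{thm}
\proof Put $E=\Theta(\one)$ and consider the map $K(E)\to\Theta$. By Theorem~\ref{vanish}(b) and induction on the length of $E_\bullet$, we have $\HT(P,K(E))=E$. The map to $\HT(P,\Theta)=E$ is the identity. By Theorem~\ref{vanish}(a), the cone of $K(E)\to\Theta$ is negligible. Lemmas~\ref{prozero} and \ref{resolve} now give
\begin{equation}\label{formula}
HP(A;\Theta)\cong HP\pr{C(A)}{\widehat{K(E)}}.
\end{equation}
The right-hand side depends only on $A$ and $E$, which proves (a). In (b) the cone $N$ satisfies $\HT(P,N)=0$, so it is negligible for the same reason. We used nothing about $C(A)$ except that its terms are free.
\eproof

\begin{thm}\label{twist}
Let $H=\C[G]$ with $G$ connected and $\pi_1(G)$ torsion-free, or let $H=\C_q[G]$ with $G$ simply connected semisimple and $0<q<1$. For every 2-cocycle $F$ on $H$ and every $H$-comodule algebra $A$ there are isomorphisms, natural in $A$,
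\[ HP_*(A_F)\cong HP_*(A),\qquad HP^*(A_F)\cong HP^*(A). \]
\end{thm}
\proof The $R$-module $\omega_F(\one)$ does not depend on $F$. Apply Theorem~\ref{compare}(a) to $\omega_F$ and to the trace of the trivial cocycle.
\eproof

We next relate this to the braided theory. Let $H$ be cosemisimple, and let $g\in T$ be its pivotal element. Thus $g=1$ in case (I), and in case (II) it is the usual group-like element implementing the square of the antipode. Every invariant functional $\varphi$ on $W\tens V$ satisfies
\begin{equation}\label{pivot}
\varphi\big((\theta_W\tens\id)\Psi(v\tens w)\big)=\varphi(gw\tens v).
\end{equation}
The ribbon automorphisms of $A$ in the sense of \cite{AM} are the maps $\sigma=\theta_A\alpha$, with $\alpha$ an automorphism of the comodule algebra $A$. By (\ref{pivot}), the braided cochains of $(A,\sigma)$ form a subcomplex of the twisted cochains of \cite{KMT} for the automorphism $g\alpha$. The latter are all functionals on $A^{\tens(n+1)}$ fixed by $(g\alpha)^{\tens(n+1)}$.

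\begin{thm}\label{braided}
Let $H$ be cosemisimple of Hodgkin type and let $\alpha$ be diagonalisable. The inclusion of braided cochains into $g\alpha$-twisted cochains induces an isomorphism on periodic cyclic cohomology. Consequently, for every cochain $F$, the braided periodic cyclic cohomology of the quasialgebra $(A_F,\sigma)$ is the $g\alpha$-twisted periodic cyclic cohomology of $A$.
\end{thm}
\proof The twisted cochains are dual to the $g\alpha$-fixed chains, which decompose by total weight $\mu$. For $\mu\ne0$, extend scalars to $\C[[z]]$ and twist further by $\exp(z\xi)$, with $\mu(\xi)=1$. Lemma~\ref{szero} gives $S=0$ on this summand. So only weight zero contributes.

Let $X$ be the $\alpha$-fixed part of $C(A)$, with the last face and the cyclic operator twisted by $\alpha$. It is a mixed complex with free terms. The weight zero summand is $\pr X{I(0,g)}$, and the braided cochains are dual to $\pr X{\Theta^{br}}$. By (\ref{pivot}), the projection $I(0,g)\to\Theta^{br}$ is a morphism of traces. It is bijective at $\one$, so Theorem~\ref{compare}(b) applies. The last statement follows from the gauge invariance theorem of \cite{AM}.
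\eproof

\subsection{Groups with torsion in the fundamental group}

Let $G$ be any connected affine algebraic group. Choose a finite central cover $\pi:\tilde G\to G$ with $\pi_1(\tilde G)$ torsion-free, and let $Z$ be its kernel. For each character $\chi$ of $Z$, choose a nonzero finite-dimensional $\tilde G$-module $U_\chi$ on which $Z$ acts by $\chi$, with $U_1=\C$. Each $\End(U_\chi)$ is a $G$-algebra.

\begin{thm}\label{torsion}
Let $F$ be a 2-cocycle on $\C[G]$.

(a) For every $G$-algebra $A$, the space $HP(A)$ is a natural direct summand of $HP(A_F)$.

(b) We have $HP(A_F)\cong HP(A)$ for all $A$ if and only if the finitely many algebras $\End(U_\chi)_F$ are simple.

(c) The condition in (b) holds for all $F$ if and only if $\pi_1(G)$ is torsion-free.
\end{thm}
\proof The algebra $\End(U_\chi)$ has a $G$-invariant separability element, so $\Lambda_\chi=\End(U_\chi)_F$ is semisimple. Put $U=\bigoplus U_\chi$ and $\Lambda=\bigoplus\Lambda_\chi$. For a $\tilde G$-module $W$ define a $\Lambda$-bimodule
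\[ \Phi(W)=\omega_F\big((W\tens\End\,U)^Z\big). \]
Multiplication gives $\Phi(W)\tens_\Lambda\Phi(W')\cong\Phi(W\tens W')$. Indeed, this holds before $\omega_F$ is applied, and $\omega_F$ is exact and monoidal. Hence $\Theta(W)=\Phi(W)/[\Lambda,\Phi(W)]$ is a finite stable trace for $\tilde G$.

The decomposition of $\Lambda$ grades $\Theta$ by the characters of $Z$. This is compatible with the gradings of $\C[\tilde G]$ and of the representation ring $\tilde R$ of $\tilde G$ by central characters. On $G$-modules, the component of $\Theta$ of degree $\chi=1$ is $\omega_F$. The graded $\tilde R$-module $E_F=\Theta(\one)$ is $K_0(\Lambda)\tens\C$. By (\ref{loop}), $[W]$ acts on the class of a right $\Lambda$-module $m$ by $[m]\mapsto[m\tens_\Lambda\Phi(W)]$.

Form $K(E_F)$ from a graded resolution. As in Theorem~\ref{compare}, the cone of $K(E_F)\to\Theta$ is negligible. Let $\pi_*$ take $Z$-invariants and restrict scalars to $\C[G]$, and let $\pi^*$ be extension of scalars. Both are exact, $\pi^*$ preserves stability, and $\pr{\pi^*X}N=\pr X{\pi_*N}$. So $\pi_*$ preserves flat modules and negligible complexes. Taking the summand of degree $\chi=1$, we obtain a map $(\pi_*K(E_F))_1\to\omega_F$ with negligible cone. By Lemma~\ref{prozero}, $HP(A_F)$ is therefore the value at $E_F$ of an additive functor of graded $\tilde R$-modules. This functor depends only on $A$.

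Let $E$ be the graded module with basis $e_\chi$, in which $[W]e_\chi=(\dim W)e_{\psi\chi}$ when $Z$ acts on $W$ by $\psi$. We claim that
\[ p:E_F\to E,\qquad [m]\mapsto\frac{\dim m}{\dim U_\chi}\,e_\chi\quad\mbox{for a $\Lambda_\chi$-module }m, \]
is $\tilde R$-linear. Put $M=U_\chi\tens W\tens U_{\psi\chi}^*$, so that $m\tens_\Lambda\Phi(W)=m\tens_{\Lambda_\chi}\omega_F(M)$. Exchanging the factors $W\tens U_{\psi\chi}^*$ and $U_\chi^*$ gives an isomorphism $M\tens\End(U_\chi)\cong\End(U_\chi)\tens M$ of equivariant left $\End(U_\chi)$-modules. After applying $\omega_F$, we see that $(\dim U_\chi)^2$ copies of $\omega_F(M)$ form a free $\Lambda_\chi$-module of rank $\dim M$. Thus $\dim(m\tens_\Lambda\Phi(W))=\dim m\,\dim M/(\dim U_\chi)^2$, which is the claim.

The surjection $p$ is bijective exactly when all $\Lambda_\chi$ are simple. In particular it is bijective for the trivial cocycle, so the value of our functor at $E$ is $HP(A)$. In the basis of simple modules, $[W]$ and $[W^*]$ act on $E_F$ by transposed real matrices, by adjunction. The orthogonal complement of $\ker p$ is thus a graded submodule, and $p$ splits. This proves (a) and the sufficiency in (b). For necessity take $A=\End(U_\chi)$, since $\dim HP_0(\Lambda_\chi)$ is the number of simple factors of $\Lambda_\chi$.

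If $\pi_1(G)$ is torsion-free, Theorem~\ref{twist} gives the condition in (b). Suppose that $\pi_1(G)=\pi_1(L)$ has $\ell$-torsion for a prime $\ell$. By \cite[Theorem 2.27]{St1}, $L$ then contains a subgroup $\Gamma\cong(\Z/\ell)^2$ that lies in no torus. Lifts of its generators to the Levi subgroup of $\tilde G$ cannot commute, since centralisers there are connected and two commuting semisimple elements lie in a torus. Choose $\chi$ nontrivial on their commutator. Then $U_\chi$ is a multiple of the unique irreducible projective representation of $\Gamma$ with this nondegenerate cocycle. So
\[ \End(U_\chi)\cong\C_\beta[\hat\Gamma]\tens M_n(\C), \]
where the first factor is a twisted group algebra of the dual group and $\Gamma$ acts trivially on the second. Let $F$ be the pullback of $\beta^{-1}$ along $\C[G]\to\C[\hat\Gamma]$, the restriction of functions to $\Gamma$. Then $\End(U_\chi)_F\cong\C[\hat\Gamma]\tens M_n(\C)$ has $\ell^2$ simple factors.
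\eproof

\section{Examples}

\subsection{Moyal and Jordanian products}

Let $D_1,D_2$ be commuting locally nilpotent derivations of an algebra $A$. Alternatively, let $A$ be $\Z$-graded with a locally nilpotent derivation $D$ of degree $-1$. The respective products
\[ a*b=\sum_{k\ge0}\frac1{k!}\,D_1^k(a)D_2^k(b),\qquad a*b=\sum_{k\ge0}\binom{|a|}{k}\,a\,D^k(b) \]
are cocycle twists for $\mathbb G_a^2$ and for $\mathbb G_m\ltimes\mathbb G_a$. By Theorem~\ref{twist} neither changes $HP$. No formal parameter or completion is involved.

\subsection{Quantum coordinate rings}

Feng and Tsygan \cite{FT} computed the cyclic homology of the standard quantised coordinate rings by deformation methods. Formula (\ref{formula}) gives the periodic groups at a numerical value of $q$, for all Hopf algebras with the same comodule category.

\begin{cor}
Let $H$ be cosemisimple of Hodgkin type and let $r=\dim T$. If the comodule category of a Hopf algebra $H'$ is monoidally equivalent to that of $H$, then $HP_*(H')\cong\bigwedge\C^r\cong H^*(G;\C)$ as $\Z/2$-graded spaces.
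\end{cor}
\proof Let $A=H'$ as a comodule algebra over itself, and let $\Theta$ be the forgetful functor of $H'$. Then $\Theta(\one)=\C_\chi$ for a character $\chi$ of $R$. By semisimplicity,
\[ \pr{P(A^{\tens(n+1)})}P=\bigoplus_{\lambda_0,\dots,\lambda_n}\Hom(V_{\lambda_0},V_{\lambda_1}\tens A)\tens\cdots\tens\Hom(V_{\lambda_n},V_{\lambda_0}\tens A). \]
This is the Hochschild complex of the category of Hopf modules $V_\lambda\tens A$. By the fundamental theorem on Hopf modules, that category is Morita equivalent to $\C$. So $\pr{C(A)}P$ maps quasi-isomorphically onto a one-dimensional $R$-module $\C_{\chi'}$ in degree zero. By (\ref{formula}), $HP_*(H')$ is $\Tor^R(\C_{\chi'},\C_\chi)$, graded by parity. It is nonzero because $H'$ has a counit. Hence $\chi'=\chi$, and the result follows since $R$ is regular of dimension $r$.
\eproof

\subsection{Limits of the invariance}

Theorem~\ref{twist} fails for $HH$ and $HC$. The space $HC_0$ is infinite-dimensional for $\C[u^{\pm1},v^{\pm1}]$, and one-dimensional for a generic noncommutative torus.

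It also fails for disconnected groups. For $G=(\Z/2)^2$, a cocycle twists the algebra $\C^4$ of functions on $G$ into $M_2(\C)$.

Finally, the cocycle condition cannot be weakened to associativity of $A_F$, even for $G=SL_2$. Let $A=M_2(\C)=\C1\oplus V$ with $V=\mathfrak{sl}_2$. Identify $A$ linearly with the commutative algebra $\C^4$, matching the units and sending $V$ to the vectors with coordinate sum zero. Both products restrict to surjections $V\tens V\to A$, so they differ there by an invertible linear map of $V\tens V$. Let $F$ be the cochain that acts by this map on $V\tens V$, and by the identity on all other pairs of simple comodules. Then $A_F=\C^4$ is associative, but $\dim HP_0(A_F)=4$ while $\dim HP_0(A)=1$.

\end{document}
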